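\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\begin{center}
\large\textbf{The Symplectic Capacities of the Disk Bundle\\ of a Compact Symmetric Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
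We determine the Gromov width and the Hofer--Zehnder capacity of the unit cotangent disk bundle of every compact symmetric space. In compact type we allow any invariant reversible Finsler metric. Both capacities are read off from the shortest closed geodesics and from Helgason's spheres of maximal curvature.
\end{abstract}

\section{Introduction}

Since Gromov's paper \cite{Gr}, the size of an open symplectic manifold $\Omega$ of dimension $2n$ has been measured by capacities. The \emph{Gromov width} $w(\Omega)$ is the supremum of the numbers $a$ such that the ball $\{z\in\CC^n:\pi|z|^2<a\}$, said to have capacity $a$, embeds symplectically in $\Omega$. Call a smooth function $h\ge0$ of compact support \emph{admissible} if it equals its maximum on a nonempty open set and its Hamiltonian flow has no nonconstant closed orbit of period $\le1$. The \emph{Hofer--Zehnder capacity} $c(\Omega)$ is the supremum of $\max h$ over the admissible $h$. If only contractible orbits are forbidden, one obtains a number $c^\circ(\Omega)$. By \cite{HZ},
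\begin{equation}\label{chain}
w(\Omega)\le c(\Omega)\le c^\circ(\Omega).
\end{equation}

For the open unit disk bundle $D^*M\subset T^*M$ of a compact Riemannian manifold, even the finiteness of $c$ is delicate; see \cite{Ir}, \cite{AFO}, \cite{FP}. Exact values are known in few cases. Ferreira and Ramos \cite{FR} found $w=2\pi$ for $S^2$ and $\RR\PP^2$ with curvature $1$. Bimmermann \cite{Bia} computed $c$ for the real and complex projective spaces, and flat tori were settled by Benedetti, Bimmermann and Zehmisch \cite{BBZ}. The most general result known to me is in \cite{Bib}. A symmetric $R$-space is a real form of a compact Hermitian symmetric space, and one particular invariant domain in its cotangent bundle fills that space. Bimmermann computes $w$ and $c$ for this domain and deduces $c(D^*M)$ for a number of $R$-spaces. This covers rank one. There is no such ambient space for $SU(3)$, $G_2$, $E_8$ and many other symmetric spaces. As far as I know, the problem has remained open for them, as has the Gromov width of $D^*M$ for a general Grassmannian.

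Here we solve the problem for all compact symmetric spaces. Throughout, $M$ is connected and of dimension $n\ge2$. By an \emph{invariant norm} $F$ we mean a norm on each tangent space, invariant under the identity component of the isometry group. No smoothness or strict convexity is required. Let $\Omega_F\subset T^*M$ be the set of covectors of dual norm $<1$.

Each compact irreducible factor of the universal cover of $M$ contains totally geodesic spheres whose curvature is the maximal curvature of that factor. These are the \emph{Helgason spheres}. Let $\ell(F)$ be the least $F$-length of a great circle on such a sphere.

\begin{theorem}\label{A}
Let $M$ be a symmetric space of compact type and $F$ an invariant norm. Then
\[
w(\Omega_F)=c(\Omega_F)=c^\circ(\Omega_F)=\ell(F).
\]
\end{theorem}

\begin{theorem}\label{B}
Let $M$ be any compact symmetric space, $\kappa$ the maximum of its sectional curvature, and $s$ the length of its shortest closed geodesic. Then
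\[
w(D^*M)=c(D^*M)=\min\Big(\frac{2\pi}{\sqrt\kappa},\,2s\Big),
\qquad c^\circ(D^*M)=\frac{2\pi}{\sqrt\kappa},
\]
where $2\pi/\sqrt\kappa=\infty$ if $\kappa=0$.
\end{theorem}

In compact type, then, the capacities depend only on the restriction of $F$ to the Helgason spheres, and not on the fundamental group. In particular $\kappa$ is a symplectic invariant of $D^*M$. For $SU(m)$ or $PU(m)$ with the Schatten $p$-norm, the common value is $2^{1+1/p}\pi$. For a compact simple Lie group with the Killing metric it is $4\pi\sqrt{h^\vee}$, where $h^\vee$ is the dual Coxeter number.

The guiding idea comes from Helgason's inversion of the X-ray transform \cite{Heb}. One solves the problem on a sphere of maximal curvature and uses the conjugacy theorems of \cite{Hea} to carry the solution over $M$. We do this after complexifying. The domain $\Omega_F$ becomes an affine variety and the sphere becomes a quadric. The straight lines on the quadric have area $\ell(F)$, and their translates pass through every point. This gives the upper bound (\S4). The fact that no curvature exceeds that of the sphere gives the lower bound (\S5).

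Several tools are borrowed. Capacities are bounded by Gromov--Witten invariants in \cite{HV}, \cite{LT}, \cite{Lu}, and this is applied to compactified disk bundles in \cite{Bia}, \cite{Bib}. Nonzero invariants are produced from rational curves by an argument of Koll\'ar and Ruan, which was used for the Gromov width in \cite{BC}. For groups, our lines occur among the rational curves studied in \cite{BF}. The construction of balls from logarithmic poles follows \cite{MP} and \cite{WN}.

\section{The Spheres of Maximal Curvature}

Write $M=G/K$, where $G$ is the identity component of the isometry group, and let $o=eK$. Let $\sigma$ be the involution of $G$ and $\fg=\fk+\fp$ the corresponding decomposition. Extend the metric on $\fp$ to an inner product on $\fg$ invariant under $\Ad G$ and $\sigma$. We use it to identify $T^*M=TM=G\times_K\fp$. An invariant norm is then a $K$-invariant norm $F$ on $\fp$.

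Let $\fa\subset\fp$ be maximal abelian. We regard the restricted roots as vectors $\alpha\in\fa$, so that for $H\in\fa$ the eigenvalues of $\ad H$ are $0$ and the numbers $i\langle\alpha,H\rangle$. Fix a closed positive chamber $\fa^+$. Let $M_j$ run over the compact irreducible factors of the universal cover, let $\delta_j$ be the highest restricted root of $M_j$, and put $H_j=\delta_j/|\delta_j|^2$. We use the following results of \cite{Hea}.

\begin{itemize}
\item[(a)] The maximal sectional curvature of $M_j$ is $|\delta_j|^2$. The space $M_j$ contains totally geodesic spheres of this curvature, and those of the same dimension are conjugate.
\item[(b)] The shortest closed geodesics of $M_j$ are all conjugate to $t\mapsto e^{tH_j}o$, $0\le t\le2\pi$, which is a great circle on such a sphere.
\end{itemize}
Consequently
\begin{equation}\label{ell}
\ell(F)=2\pi\min_jF(H_j),\qquad \kappa=\max_j|\delta_j|^2,
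\end{equation}
and $\ell(F)=2\pi/\sqrt\kappa$ for the Riemannian norm. A two-dimensional sphere as in (a), tangent to $H_j$, is the orbit of a subalgebra $\mathfrak{so}(3)\subset\fg$. This subalgebra has a basis with $A_1=H_j$ and
\begin{equation}\label{triple}
\begin{gathered}
A_1,A_2\in\fp,\qquad A_3\in\fk,\\
[A_1,A_2]=A_3,\quad[A_2,A_3]=A_1,\quad[A_3,A_1]=A_2 .
\end{gathered}
\end{equation}

We write $\|\cdot\|$ for operator norms.

\begin{lemma}\label{reflect}
If $M$ is of compact type, then $\ell(F)\,\|\ad X\|\le2\pi F(X)$ for all $X\in\fp$.
\end{lemma}

\begin{proof}
We may take $X=H\in\fa^+$. Then $\|\ad H\|=\langle\delta_j,H\rangle$ for some $j$. The reflection $s_j$ in the root $\delta_j$ is realized by an element of $K$, and $H-s_jH=2\langle\delta_j,H\rangle H_j$. Hence
\[
2\langle\delta_j,H\rangle F(H_j)\le F(H)+F(s_jH)=2F(H).\qedhere
\]
\end{proof}

\begin{remark}
Geodesics of the universal cover minimize up to their first conjugate point \cite{Cr}. So a contractible closed geodesic $e^{t\gamma}o$, $0\le t\le1$, has $\|\ad\gamma\|\ge2\pi$. By the lemma, $\ell(F)$ is also the least $F$-length of a contractible closed geodesic.
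\end{remark}

\begin{lemma}\label{body}
There is a convex body $B\subset\fg$, invariant under $\Ad G$, under $-1$, and under the orthogonal reflection with fixed space $\fp$, whose support function restricts to $F$ on $\fp$.
\end{lemma}

\begin{proof}
Let $B_0\subset\fp$ be the closed unit ball of the dual norm, and let $B$ be the convex hull of $\Ad(G)B_0$. It has interior points, since $\fp$ generates $\fg$. It has the stated symmetries, the reflection being $-\sigma$.

The chamber $\fa^+$ lies in a closed Weyl chamber of a Cartan subalgebra $\ft\supset\fa$ of $\fg$. For $\xi,X$ in one such chamber, $\langle\Ad(g)\xi,X\rangle\le\langle\xi,X\rangle$ for all $g\in G$. Now let $\xi\in B_0$ and $X\in\fp$ have the $K$-conjugates $\xi^+,X^+\in\fa^+$. Then $\langle\Ad(g)\xi,X\rangle\le\langle\xi^+,X^+\rangle\le F(X)$. Thus the support function of $B$ is at most $F$ on $\fp$. It is at least $F$ because $B\supset B_0$.
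\end{proof}

We write $F$ for this support function on all of $\fg$. By the reflection symmetry, $B\cap\fp$ is the projection of $B$ to $\fp$, so it equals $B_0$. Therefore
\[
\Omega_F=G\times_K(\fp\cap\operatorname{int}B).
\]

\section{The Disk Bundle as an Affine Variety}

The quotient $Y=G^\CC/K^\CC$ is a smooth connected affine variety. By Mostow's theorem \cite{Mo}, the map $[g,X]\mapsto ge^{iX}o$ is a diffeomorphism of $G\times_K\fp$ onto $Y$. We regard $F$ as a proper function on $Y$ by putting $F(ge^{iX}o)=F(X)$.

We put $d^cu=-du\circ J$, so that $dd^cu=\Delta u\,dx\wedge dy$ on $\CC$. We abbreviate plurisubharmonic to psh. We shall use a regularized maximum $\rmax(a,b)$. This is a smooth convex function, nondecreasing in each variable, which commutes with adding a constant to both variables and equals $\max(a,b)$ when $|a-b|\ge1$. Applied to two smooth strictly psh functions, it gives another one.

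Define
\[
f(X)=\log\int_Be^{\langle\xi,X\rangle}\,d\xi\quad(X\in\fg),
\qquad u(ge^{iX}o)=f(X)\quad(X\in\fp).
\]
For every $\varepsilon>0$ we have
\begin{equation}\label{growth}
(1-\varepsilon)F-\const\le f\le F+\const .
\end{equation}
For the left inequality, integrate only over $(1-\frac\varepsilon2)\xi_0+\frac\varepsilon2B$, where $\xi_0\in B$ satisfies $\langle\xi_0,X\rangle=F(X)$.

The next lemma is a form of a known fact about complexified symmetric spaces; compare \cite{GS}, \cite{Sz}.

\begin{lemma}\label{kahler}
The function $u$ is strictly psh, and $(Y,dd^cu)$ is symplectomorphic to $\Omega_F$.
\end{lemma}

\begin{proof}
The gradient and the Hessian of $f$ are the mean and the covariance of a positive density on $B$. So $\nabla f$ takes values in $\operatorname{int}B$ and the Hessian is positive definite. For $\xi\in\operatorname{int}B$ the function $f-\langle\xi,\cdot\rangle$ has a minimum, by \eqref{growth}. Hence $\nabla f$ is a diffeomorphism of $\fg$ onto $\operatorname{int}B$. It commutes with $\Ad G$ and with the reflection fixing $\fp$. Therefore
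\[
L(ge^{iX}o)=[g,\nabla f(X)]
\]
is a diffeomorphism of $Y$ onto $\Omega_F$.

Since $f$ is invariant, $[X,\nabla f(X)]=0$. Extend the inner product bilinearly to $\fg^\CC$. At $y=ge^{iX}o$, the complex linear form $Z\mapsto\langle\Ad(g)\nabla f(X),Z\rangle$ vanishes on the isotropy algebra $\Ad(ge^{iX})\fk^\CC$. It thus defines a form $\nu$ of type $(1,0)$ on $Y$. The velocity of a curve $g_te^{iX_t}o$ is induced by
\[
Z=\Ad(g)\Big(g^{-1}\dot g+i\int_0^1e^{ir\ad X}\dot X\,dr\Big).
\]
On it $\nu$ takes the value $\langle\nabla f(X),g^{-1}\dot g\rangle+i\langle\nabla f(X),\dot X\rangle$. If $\theta$ is the canonical one-form of $T^*M$, this says
\begin{equation}\label{nu}
\nu=L^*\theta+i\,du .
\end{equation}
As $\nu$ has type $(1,0)$, we get $d^cu=-L^*\theta$ and $dd^cu=L^*(-d\theta)$.

In particular the Levi form of $u$ is everywhere nondegenerate. On a vector $v=X+iX'\in T_oY=\fp^\CC$ we have $dd^cu(v,Jv)=f''(0)(X,X)+f''(0)(X',X')$. So the Levi form is positive definite at $o$, and hence on all of $Y$.
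\end{proof}

Next we majorize $u$ by an algebraic potential of almost the same growth.

\begin{lemma}\label{major}
For each $\varepsilon>0$ there are a number $t>0$ and a regular map $P:Y\to\CC^m$, whose components span a $G^\CC$-invariant space, such that $\Phi=t\log(1+|P|^2)$ satisfies
\[
\Phi\le(1+\varepsilon)F+\const,\qquad \Phi-u\to+\infty\ \text{ at infinity in }Y .
\]
\end{lemma}

\begin{proof}
View the weights of $G$ as a lattice in $\ft$. Choose $b$ so that the lattice translates of $bB\cap\ft$ cover $\ft$. For $N>2b$, let $\rho$ be the sum of the irreducible unitary representations of $G$ with highest weight in $NB$. The weights of $\rho$ are exactly the lattice points of $NB\cap\ft$.

For $X\in\ft$ there is a $\xi\in B\cap\ft$ with $\langle\xi,X\rangle=F(X)$, as one sees by averaging over the torus. The set $(N-b)\xi+bB\subset NB$ contains a lattice point $\lambda$, and $\langle\lambda,X\rangle\ge(N-2b)F(X)$. Since $F$ is even and invariant, it follows that
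\begin{equation}\label{rho}
(N-2b)F(X)\le\log\|\rho(e^{iX})\|\le NF(X)\qquad(X\in\fg).
\end{equation}
Put $P(ao)=\rho(a\,\sigma(a)^{-1})$ for $a\in G^\CC$. Then $\|P(ge^{iX}o)\|=\|\rho(e^{2iX})\|$. Take $N$ so large that $(1+\varepsilon)(N-2b)>N$, and put $t=(1+\varepsilon)/4N$. The assertions follow from \eqref{growth} and \eqref{rho}.
\end{proof}

\section{The Upper Bound}

We quote the following theorem of Lu \cite[Theorem 1.10]{Lu}, which builds on \cite{HV} and \cite{LT}.

\begin{theorem}\label{lu}
Let $(V,\omega)$ be a closed symplectic manifold of dimension $\ge4$ with a nonzero genus zero Gromov--Witten invariant $\langle\mathrm{pt},a_1,a_2\rangle_\beta$, where $a_1,a_2\in H_*(V;\mathbf Q)$. Let $U\subset V$ be a compact domain with smooth connected boundary such that $a_1$ is represented by a cycle in $V\setminus U$. Then every admissible $h$ supported in the interior of $U$ satisfies $\max h\le\omega(\beta)$.
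\end{theorem}

In \cite{Lu} the critical values of $h$ are assumed not to accumulate at $0$ or at $\max h$. By Sard's theorem this can be arranged, with an arbitrarily small loss in $\max h$, by composing $h$ with a function of slope between $0$ and $1$.

Now let $V$ be a smooth complex projective variety. A rational curve $\varphi:\PP^1\to V$ is \emph{free} if $\varphi^*TV$ is generated by its sections. If $x$ lies outside a certain countable union of proper subvarieties, then all rational curves through $x$ are free \cite[Proposition 4.14]{De}. We call such a point \emph{very general}. The next lemma is the argument of Koll\'ar \cite{Ko} and Ruan \cite{Ru}, which we repeat in order to keep track of the area.

\begin{lemma}\label{KR}
Let $D$ be an ample divisor on $V$, and let $\omega$ be a K\"ahler form whose class is a real combination of divisor classes. Let $\Gamma$ be a rational curve through a very general point $x$. Then there are a class $\beta$ with $\omega(\beta)\le\omega(\Gamma)$ and an integer $k\ge0$ such that $\langle\mathrm{pt},D,D^{k+1}\rangle_\beta\ne0$.
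\end{lemma}

\begin{proof}
Curves of bounded area lie in finitely many homology classes. Let $\beta$ be the class of a rational curve of least area through $x$.

Consider the genus zero stable maps of class $\beta$ with one marked point, sent to $x$. Such a map has a nonconstant component through $x$. By minimality this is the only nonconstant component, and it is birational onto its image. With one marked point there can then be no constant component. All these maps are therefore free and have no automorphisms. They form a nonempty compact manifold of the expected dimension $k=c_1(\beta)-2$. Let $\mathcal U$ be the universal curve over it and $e:\mathcal U\to V$ the evaluation map. Since there are no obstructions, the divisor axiom gives
\[
\langle\mathrm{pt},D,D^{k+1}\rangle_\beta=(D\cdot\beta)\int_{\mathcal U}e^*c_1(D)^{k+1}.
\]

Suppose that $e$ had a fiber of positive dimension over a point $y\ne x$. Then a rational curve of class $\beta$ would move while passing through $x$ and $y$. By Mori's bend-and-break lemma \cite[Proposition 3.2]{De}, it would be numerically equivalent to a reducible or multiple effective sum of rational curves passing through $x$. This contradicts minimality. So $e$ is generically finite onto its image on each component of $\mathcal U$, and the integral is positive.
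\end{proof}

\begin{proposition}\label{upper}
Let $M$ be a compact symmetric space and $F$ an invariant norm.
\begin{itemize}
\item[\rm(i)] For any nonzero triple \eqref{triple} we have $c(\Omega_F)\le2\pi F(A_1)$. In particular, $c(\Omega_F)\le\ell(F)$ if $M$ is not flat.
\item[\rm(ii)] If $0\ne\gamma\in\fp$ and $e^\gamma\in K$, then $c(\Omega_F)\le2F(\gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a=2\pi F(A_1)$ in case (i) and $a=2F(\gamma)$ in case (ii). Fix $\varepsilon>0$ and take $P$ and $\Phi$ from Lemma \ref{major}.

\emph{The curves.} Let $\varphi$ be a regular map from $\CC$ or $\CC^*$ to $Y$. At each end of its domain, $\Phi(\varphi(\zeta))=\mu\,\big|\log|\zeta|\big|+O(1)$, where the slope $\mu$ is $2t$ times the order of the pole of $P\circ\varphi$. By Stokes' theorem, $\int\varphi^*dd^c\Phi$ is $2\pi$ times the sum of the slopes.

In case (i), the triple defines a homomorphism $SL(2,\CC)\to G^\CC$ which carries the torus $\exp(\CC A_3)$ into $K^\CC$. It induces an equivariant regular map $\Sigma\to Y$ from the complexified sphere
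\[
\Sigma=\{z\in\CC^3:z_1^2+z_2^2+z_3^2=1\},
\]
sending $e_3=(0,0,1)$ to $o$. Every $z\in\Sigma$ has the form $g\,e^{irA_1}e_3$ with $g\in SU(2)$ and $r\ge0$. Here $|z|^2=\cosh2r$, and $F=rF(A_1)$ at the image of $z$. Let $\varphi:\CC\to Y$ be the image of the line
\[
\zeta\mapsto(\zeta,i\zeta,1)\in\Sigma .
\]
On this line $\sinh r=|\zeta|$, so $F(\varphi(\zeta))=F(A_1)\log|\zeta|+O(1)$ as $\zeta\to\infty$. The slope is therefore at most $(1+\varepsilon)F(A_1)$.

In case (ii), define $\varphi:\CC^*\to Y$ by $\varphi(e^{2\pi iz})=e^{z\gamma}o$. A regular function on $Y$ pulls back to a finite exponential sum in $z$ of period $1$, so $\varphi$ is regular. Since $F(e^{z\gamma}o)=|\operatorname{Im}z|\,F(\gamma)$, both slopes are at most $(1+\varepsilon)F(\gamma)/2\pi$.

In both cases $\varphi$ is nonconstant and
\begin{equation}\label{area}
\int\varphi^*dd^c\Phi\le(1+\varepsilon)a .
\end{equation}
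Translation by an element of $G^\CC$ does not change the orders of the poles, because the components of $P$ span an invariant space. So a curve satisfying \eqref{area} passes through every point of $Y$.

\emph{The compactification.} Embed $Y$ as a closed subvariety of some $\CC^q$, and let $V'$ be the closure of the graph of $P$ in $\PP^q\times\PP^m$. The product of the two homogenizing coordinates cuts out an ample effective divisor $D'$ on $V'$ with support $V'\setminus Y$. By Hironaka's theorem, blow-ups with centers over $V'\setminus Y$ lead to a smooth projective variety $V\supset Y$. A large multiple of the pull-back of $D'$, minus a suitable exceptional divisor, is an ample effective divisor $D$ with support $V\setminus Y$.

Give $\mathcal O(D)$ a metric of positive curvature and put $v=-\log|s_D|$, where $s_D$ is the section defining $D$. Then $v$ is smooth and bounded below on $Y$, and $dd^cv$ extends to a K\"ahler form $\omega_1$ on $V$. The form $dd^c\Phi$ extends to a smooth semipositive form $\omega_0$ on $V$, pulled back from $\PP^m$.

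Choose a very general point of $V$ lying in $Y$. By \eqref{area} there is a rational curve $\Gamma\subset V$ through it with $\omega_0(\Gamma)\le(1+\varepsilon)a$. Choose $\eta>0$ with $\eta\,\omega_1(\Gamma)\le\varepsilon$.

\emph{The estimate.} Let $h$ be admissible on $(Y,dd^cu)\cong\Omega_F$. Its support lies in the interior of $U=\{ge^{iX}o:|X|\le R\}$ for some $R$. For a large constant $C$, the strictly psh function
\[
\Psi=\rmax(u+C,\ \Phi+\eta v)
\]
equals $u+C$ near $U$. By Lemma \ref{major} it equals $\Phi+\eta v$ outside a compact subset of $Y$. Hence $dd^c\Psi$ extends to a K\"ahler form $\omega$ on $V$ which is cohomologous to $\omega_0+\eta\omega_1$ and agrees with $dd^cu$ on $U$. The boundary of $U$ is connected since $n\ge2$, and $D$ does not meet $U$. Lemma \ref{KR} and Theorem \ref{lu} now give
\[
\max h\le\omega(\Gamma)\le(1+\varepsilon)a+\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof.
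\end{proof}

\section{Spaces of Compact Type}

In this section $\fg$ is semisimple and $\ell=\ell(F)$. Near $o$ we use the holomorphic coordinates $z\mapsto e^zo$, $z\in\fp^\CC$.

\begin{lemma}\label{pole}
There is a psh function $\psi$ on $Y$, continuous with values in $[-\infty,\infty)$ and smooth where it is finite, such that
\[
\psi\le F+\const\ \text{ on }Y,\qquad
\psi=\frac\ell{2\pi}\log|z|+O(1)\ \text{ near }o .
\]
\end{lemma}

\begin{proof}
Define holomorphic maps $E,Q:Y\to\operatorname{End}\fg^\CC$ by
\[
E(ao)=\Ad(a\,\sigma(a)^{-1}),\qquad Q=E+E^{-1}-2 .
\]
Put $\psi=(\ell/4\pi)\log|Q|$, with the Hilbert--Schmidt norm.

At $ge^{iX}o$, both $E$ and $E^{-1}$ have operator norm $e^{2\|\ad X\|}$. So Lemma \ref{reflect} gives
\[
\psi\le\frac\ell{2\pi}\|\ad X\|+\const\le F+\const .
\]
Near $o$ we have $E=e^{2\ad z}$, and so $Q=4(\ad z)^2+O(|z|^4)$. Now $(\ad z)^2\ne0$ for every $z\ne0$. Otherwise $z$ would be nilpotent, and the Jacobson--Morozov theorem would give an element $z'$ with $(\ad z)^2z'=-2z$. Hence $|Q|/|z|^2$ is bounded above and below by positive constants near $o$.
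\end{proof}

\begin{proposition}\label{lower}
$w(\Omega_F)\ge\ell$.
\end{proposition}

\begin{proof}
Let $0<a<\ell$ and choose $\varepsilon>0$ with $a<(1-2\varepsilon)\ell$. The function
\[
\psi_1=(1-2\varepsilon)\psi+\varepsilon u
\]
is smooth and strictly psh where it is finite. It satisfies $\psi_1\le(1-\varepsilon)F+\const$. By \eqref{growth}, $u-\psi_1\to+\infty$ at infinity.

For $0\le\tau\le1$ put
\[
\chi_\tau(z)=\frac a{4\pi}\log(\tau^2+|z|^2)-C_1 .
\]
Choose a small $r$ such that $\psi_1$ is finite on $0<|z|\le r$. Choose $C_1$ so that $\chi_1<\psi_1-2$ on $|z|=r$. Since $a<(1-2\varepsilon)\ell$, there is an $r'<r$ such that $\chi_0>\psi_1+2$ on $0<|z|\le r'$. As $\chi_\tau$ increases with $\tau$, both inequalities hold for every $\chi_\tau$.

Fix $\tau>0$. Let $\psi_2$ equal $\rmax(\chi_\tau,\psi_1)$ on $|z|\le r$ and $\psi_1$ elsewhere, and put
\[
u'=\rmax(\psi_2,\ u-C_2).
\]
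Near the points where $\psi_2=-\infty$ we have $u'=u-C_2$. So $u'$ is smooth and strictly psh on all of $Y$. It equals $u-C_2$ outside a compact set, and for large $C_2$ it equals $\chi_\tau$ on $|z|\le r'$.

The convex combinations of $dd^cu$ and $dd^cu'$ are K\"ahler forms, and $d^c(u'-u)$ has compact support. By Moser's argument, $(Y,dd^cu')$ is symplectomorphic to $(Y,dd^cu)$, and hence to $\Omega_F$. Finally, the map
\[
z\mapsto\sqrt{a/\pi}\,(\tau^2+|z|^2)^{-1/2}z
\]
identifies $(\{|z|<r'\},dd^c\chi_\tau)$ with the standard ball of capacity $ar'^2/(\tau^2+r'^2)$. Let $\tau\to0$ and then $a\to\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The universal cover $\widetilde M$ is compact. Let $\widetilde\Omega_F\subset T^*\widetilde M$ be the corresponding domain. A function allowed in the definition of $c^\circ(\Omega_F)$ lifts to an admissible function on the simply connected space $\widetilde\Omega_F$. By Proposition \ref{lower}, \eqref{chain} and Proposition \ref{upper}(i),
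\[
\ell\le w(\Omega_F)\le c(\Omega_F)\le c^\circ(\Omega_F)\le c(\widetilde\Omega_F)\le\ell .\qedhere
\]
\end{proof}

\section{Spaces with a Flat Factor}

If $\fg$ has a center, the zero of $Q$ at $o$ is not isolated. For the Riemannian norm we compare $M$ with a round sphere directly. The two-dimensional hemisphere was treated in \cite{FR}; for other embeddings of balls in disk bundles see \cite{Br}.

\begin{lemma}\label{hemi}
Let $M$ be any compact Riemannian manifold with sectional curvature $\le\kappa$, where $\kappa\ge0$, and with shortest closed geodesic of length $s$. Then $w(D^*M)\ge\min(2\pi/\sqrt\kappa,2s)$.
\end{lemma}

\begin{proof}
Rescale so that the minimum is $2\pi$. Then the curvature is at most $1$ and $s\ge\pi$. By Klingenberg's lemma the injectivity radius is at least $\pi/2$. By Rauch's theorem, normal coordinates give a diffeomorphism of a ball of radius $\pi/2$ in $M$ onto the open unit hemisphere $S^n_+=\{x_0>0\}$ whose differential has norm $\le1$. Pulling back covectors embeds $D^*S^n_+$ symplectically in $D^*M$.

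For $0<\varepsilon<1$, consider on $T^*S^n_+$ the proper function
\[
h(x,p)=\big(|p|^2+\varepsilon^2x_0^{-2}\big)^{1/2}.
\]
The metric $dx^2+x_0^2\,d\vartheta^2$ on $S^n_+\times S^1$ is that of an open part of $S^{n+1}$. The flow of $h$ is the projection of the unit speed geodesic flow of $S^{n+1}$ at angular momentum $p_\vartheta=\varepsilon$. So it has period $2\pi$. The only critical point of $h$ is $x_0=1$, $p=0$. In normal coordinates $q$ at the pole,
\[
h=\varepsilon+\frac{|p|^2+\varepsilon^2|q|^2}{2\varepsilon}+\cdots,
\]
so all the weights of the circle action there are $1$.

We use the following case of \cite[Proposition 2.8]{KT}. Suppose a proper function $h$, bounded below, generates a circle action of period $2\pi$ with a single fixed point, at which all weights are $1$. Then $\{h<b\}$ is symplectomorphic to the ball of capacity $2\pi(b-\min h)$. Thus $\{h<1\}\subset D^*S^n_+$ is a ball of capacity $2\pi(1-\varepsilon)$.
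\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The formula for $w$ and $c$ follows from Lemma \ref{hemi}, \eqref{chain} and the two parts of Proposition \ref{upper}.

By (b) of \S2, every contractible closed geodesic has length at least $2\pi/\sqrt\kappa$. So a function of $|p|$ whose slope is smaller than this in absolute value has no nonconstant contractible orbit of period $\le1$. Hence $c^\circ\ge2\pi/\sqrt\kappa$.

Conversely, let $\kappa>0$ and let $h$ be allowed in the definition of $c^\circ(D^*M)$. The projections of its orbits to $M$ have speed bounded by some number $C$. The space $M$ has a finite cover $M'=N\times T$, where $N$ is simply connected and $T$ is a point or a flat torus with no closed geodesic of length $\le C$. Every orbit of period $\le1$ of the lift of $h$ to $D^*M'$ is contractible, and therefore constant. So $\max h\le c(D^*M')\le2\pi/\sqrt\kappa$.
\end{proof}

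\begin{remark}
For a non-Riemannian norm on a space with a flat factor, Proposition \ref{upper} still gives upper bounds. We have not shown that they are attained.
\end{remark}

\section{Normal Homogeneous Spaces}

Part of the argument does not need the involution. Let $G$ be a compact connected Lie group with a bi-invariant metric, $K$ a closed subgroup, and $\fp=\fk^\perp$. Give $M=G/K$ the quotient metric, and define $\kappa$ and $s$ as before.

\begin{theorem}\label{C}
For such a space,
\[
\min(2\pi/\sqrt\kappa,2s)\le w(D^*M)\le c(D^*M)\le2s .
\]
If $\fg$ contains a nonzero triple \eqref{triple}, then also $c(D^*M)\le2\pi|A_1|$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{hemi}. For the upper bounds let $B$ be the unit ball of $\fg$, which has the symmetries listed in Lemma \ref{body}. In \S\S3--4 the involution was used only to define $P$ in Lemma \ref{major}. We give another construction, keeping $\rho$ and \eqref{rho}.

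Let $K^\CC$ act on the matrices $A$ of the size of $\rho$ by right multiplication. Choose $d$ so that the invariant homogeneous polynomials of degree $d$ vanish simultaneously only at those $A$ whose orbit closure contains $0$. Let $I=(I_1,\dots,I_m)$ be a basis of these polynomials. The matrices of least norm in their orbits form a closed cone, on which $I$ vanishes only at $0$, and every orbit closure meets this cone. Therefore
\begin{equation}\label{inv}
C^{-1}\inf_{k\in K^\CC}\|A\rho(k)\|\le|I(A)|^{1/d}\le C\|A\| .
\end{equation}
Put $P(ao)=I(\rho(a))$. Its components span a $G^\CC$-invariant space.

By Lemma \ref{kahler} for the trivial subgroup, $\tilde u(ge^{iX})=f(X)$ is a psh function on $G^\CC$. It is invariant under $G$ on both sides. So for $X\in\fp$ and $Z\in\fk$, the function $r\mapsto\tilde u(e^{iX}e^{irZ})$ is convex. By \eqref{nu}, its derivative at $0$ is $\langle\nabla f(X),Z\rangle=0$. Since $K^\CC=e^{i\fk}K$, we obtain $\tilde u(e^{iX}k)\ge f(X)$ for all $k\in K^\CC$. Together with \eqref{growth}, \eqref{rho} and \eqref{inv}, this gives
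\[
(N-2b)u-\const\le d^{-1}\log|P|\le NF+\const .
\]
So Lemma \ref{major} holds with $t=(1+\varepsilon)/(2dN)$ and $N$ large. The proof of Proposition \ref{upper} now applies unchanged.
\end{proof}

\begin{examples}
1. If $s\le\pi/\sqrt\kappa$, then $w=c=2s$. This applies to $S^3/\Gamma$ for every nontrivial finite subgroup $\Gamma\subset SU(2)$. For the Poincar\'e sphere of curvature $1$ the value is $2\pi/5$.

2. Let $G$ be simple with highest root $\delta$, and let $M=G/K$ be a nontrivial adjoint orbit with the normal metric. Then $w=c=2\pi/|\delta|$. Indeed, for a suitable ordering $\delta$ is not a root of $K$, and its $\mathfrak{su}(2)$ gives a triple with $|A_1|=1/|\delta|$. The curvature of an orthonormal pair $X,X'\in\fp$ is at most $|[X,X']|^2\le|\delta|^2$. It remains to see that $s\ge2\pi/|\delta|$. Suppose $\gamma\in\fp$, $e^\gamma\in K$ and $\|\ad\gamma\|<2\pi$. Then $\gamma$ and $e^\gamma$ have the same centralizer in $\fg$. Since $e^\gamma$ lies in a maximal torus of $G$ contained in $K$, we get $\gamma\in\fk$, and so $\gamma=0$.
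\end{examples}

\end{document}
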